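\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}
\setlist{nosep}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hf}{\tfrac12}
\newcommand{\lo}{\underline{U}_N}
\newcommand{\hi}{\overline{U}_N}
\newcommand{\ax}[1]{\par\smallskip\noindent #1}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\title{Why Complexity Counts Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Models of complexity in choice often measure an act by the number of its outcomes. Existing foundations for this measure use axioms about supports or partitions. I derive it from a principle that mentions neither: a decision maker who can rank neither of two acts above (below) a sure amount cannot rank their mixture above (below) it. The principle is applied to mixtures of probabilities and to comonotonic mixtures of prizes. Under continuity and a dominance condition, if a single lottery with $n\ge3$ prizes is indifferent to a sure amount, then every act with at most $n$ prizes is comparable with that amount. Moreover, the comparison is by subjective expected utility, with a unique prior and a cardinally unique utility. Completeness, transitivity and independence are not assumed. Both conclusions fail for $n=2$. I use the result to characterize Valenzuela-Stookey's Simple Bounds preferences when risk and uncertainty are both complex, and to characterize Cautious preferences from one complete ranking.
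\end{abstract}

What makes an uncertain prospect hard to evaluate? A common answer in economic theory is the number of its outcomes \citep{neilson,gps,puri}. It is not an obvious answer. A count treats a one-in-a-million prize like an even chance, and two prizes a cent apart like two prizes a fortune apart. Measures that respond to these differences have been proposed, among them entropy \citep{mononen} and distance from certainty \citep{principi}. Why should a decision maker count? The characterizations I know of obtain the count from axioms that already single out acts with a common support, a common probability tree, or related partitions.

The most direct treatment of the question is \citet{vs}, henceforth VS. There an act is \emph{well-understood} if it has a certainty equivalent, and the well-understood acts are shown to be those whose partitions have at most $N$ cells. The axioms behind this result say, roughly, that understanding survives when cells are merged and when the boundary between two cells is redrawn. A separate independence axiom then gives expected utility on the well-understood acts.

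This paper derives both the count and expected utility from one principle: \emph{mixing does not settle a comparison}. If the decision maker (DM) cannot say that $f$ is worth at least \$10, and cannot say this of $g$, then she cannot say it of a mixture of $f$ and $g$. The same goes for ``at most \$10''. I apply the principle to the two standard mixtures. One averages probabilities. The other averages the prizes of comonotonic acts, for instance by the DM's own valuation of a coin toss. The principle does not presuppose counting, since it also holds when doubt about an act is proportional to its entropy or its dispersion.

The main result (Theorems \ref{t:count} and \ref{t:seu}) is the following. Suppose that one lottery with $n\ge3$ prizes is indifferent to a sure amount $c$. Then the DM can compare $c$ with every act that has at most $n$ prizes, whatever the prizes are and whether or not the odds are known. She makes all of these comparisons by subjective expected utility (SEU). Any comparison with $c$ that she makes for a larger act agrees with the same prior and utility. Besides the mixing principle, I assume only continuity, the natural order on sure amounts, and a dominance condition.

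Thus entropy or dispersion may govern how unsure the DM is about a lottery, but the point at which she becomes unsure is governed by a count. The same holds for the effort needed to value an act exactly (Corollary \ref{c:effort}). The threshold of three prizes is sharp. A DM who understands only two-prize lotteries may weight probabilities arbitrarily, while one three-prize certainty equivalent rules out all weighting.

The result gives new foundations for both models of VS. I characterize Simple Bounds preferences with one capacity for risk and uncertainty together; VS leaves the joint treatment of the two for future work. I also characterize Cautious preferences, which value an act by its best $N$-prize lower bound, from a single complete ranking. The characterization in VS requires observing an incomplete relation as well.

Section \ref{s:model} sets up the model. Section \ref{s:count} derives the count, and Section \ref{s:main} the representations. Section \ref{s:complete} treats complete preferences. Section \ref{s:app} gives applications, and Section \ref{s:lit} reviews earlier work. Proofs are in the Appendix.

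\section{The model}\label{s:model}

I work with the acts of \citet{aa} and one-dimensional prizes.
\begin{itemize}
\item $Z$: a nonempty open interval of \emph{prizes}.
\item $L$: the finite-support \emph{lotteries} on $Z$.
\item $\Omega$: a nonempty set of \emph{states}, with an algebra $\Sigma$. A single state is allowed.
\item $F$: the \emph{acts}, which are the finite-valued measurable maps $f:\Omega\to L$.
\end{itemize}
Prizes and lotteries are identified with constant acts. Let $Z(f)$ be the set of prizes that $f$ gives with positive probability in some state. The \emph{size} $|f|$ is the number of elements of $Z(f)$, and $f$ is \emph{$n$-simple} if $|f|\le n$. An act is \emph{fully mixed} if each $f(\omega)$ has support $Z(f)$. Every lottery is fully mixed. Write $f\ge g$ if $f(\omega)$ first-order stochastically dominates $g(\omega)$ for every $\omega$, and $f>g$ if also $f\ne g$.

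It helps to separate prizes from odds. Let $X_n=\{x\in Z^n:x_1\le\dots\le x_n\}$, and let $X_n^\circ$ be the subset with strict inequalities. Let $\Delta_n$ be the probability simplex in $\R^n$. Let $Q_n$ be the set of finite-valued measurable $q:\Omega\to\Delta_n$, with the topology of uniform convergence. Call $q$ \emph{positive} if $q_i(\omega)>0$ for all $i$ and $\omega$. The act $[x,q]$ gives $x_i$ with probability $q_i(\omega)$ in state $\omega$. The $n$-simple acts are exactly the acts $[x,q]$ with $(x,q)\in X_n\times Q_n$.

There are two ways to mix. Any two acts can be written with a common $x$, and their \emph{probability mixture} is
\[
\hf[x,q]+\hf[x,q']=[x,\hf q+\hf q'].
\]
For the second, fix an \emph{average} on $Z$: an operation $\oplus:Z\times Z\to Z$ that is continuous, symmetric and strictly increasing in each argument, with $z\oplus z=z$. Two acts are \emph{comonotonic} if they can be written with a common $q$. Their \emph{prize mixture} is
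\[
[x,q]\oplus[y,q]=[x\oplus y,q],
\]
where $\oplus$ is applied to each coordinate. This averages quantile functions state by state, so it does not depend on how the acts are written.

In the leading case, $z\oplus z'$ is the DM's certainty equivalent for a fair coin toss between $z$ and $z'$. I do not assume that $\oplus$ is the midpoint on any utility scale. That will be a conclusion.

The primitive is a binary relation $\succsim$ on $F$, with symmetric part $\sim$. Until Theorem \ref{t:sb}, only comparisons between an act and a prize matter. One can read $f\succsim c$ as willingness to give up $c$ for $f$, and $c\succsim f$ as willingness to give up $f$ for $c$. The act is \emph{comparable with $c$} if at least one of these holds.

\medskip\noindent\textbf{Basic Conditions}
\ax{ORDER:} For prizes $c$ and $d$, $c\succsim d$ if and only if $c\ge d$.
\ax{CONTINUITY:} For every $n$ and every prize $c$, the sets $\{(x,q):[x,q]\succsim c\}$ and $\{(x,q):c\succsim[x,q]\}$ are closed in $X_n\times Q_n$.
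\ax{COHERENCE:} If $g>f$, there is no prize $c$ with $f\succsim c$ and $c\succsim g$.
\medskip

Coherence says that the DM cannot be led from $g$, by way of a sure amount, to a dominated act.\footnote{This treats every nonempty event as possible. Only the Boolean structure of $\Sigma$ matters for finite-valued acts, so null events can be accommodated by passing to the quotient algebra.}

\section{Characterizing understanding}\label{s:count}

As in VS, an act $f$ is \emph{well-understood} if $f\sim c$ for some prize $c$. The substantive assumptions are the following.

\medskip\noindent\textbf{Mixing Conditions.} For all acts $f,g$ and every prize $c$:
\ax{M1.} If $\hf f+\hf g\succsim c$, then $f\succsim c$ or $g\succsim c$. If $c\succsim\hf f+\hf g$, then $c\succsim f$ or $c\succsim g$.
\ax{M2.} If $f$ and $g$ are comonotonic, the same holds for $f\oplus g$.
\medskip

Both conditions concern a coin toss between $f$ and $g$. The DM can simplify this compound object by multiplying out the probabilities, which gives $\hf f+\hf g$. If the acts are comonotonic, she can instead treat the coin as tossed last and replace each toss by its certainty equivalent, which gives $f\oplus g$. These are the two reductions distinguished by \citet{segal}. The conditions say that neither reduction establishes a bound on value that she could establish for neither part. M2 is limited to comonotonic acts because averaging other acts can cancel their variation, and so can make a problem easier.

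M1 excludes incompleteness that is removed by hedging. In the model of \citet{bewley}, bets on the two colors of an Ellsberg urn can each be incomparable with a sum that their mixture beats. The DM studied here instead has trouble aggregating, and combining two problems does not help her.

The conditions are compatible with each of the main measures of complexity. Take one state, a utility $u$ for which $\oplus$ is the midpoint, and a margin of doubt $\kappa\ge0$ that vanishes on sure prizes. Suppose that
\[
f\succsim c\iff E_fu-\kappa(f)\ge u(c),\qquad c\succsim f\iff E_fu+\kappa(f)\le u(c).
\]
M1 and M2 hold whenever $\kappa$ is concave under both mixtures. This is so if $\kappa$ is an increasing function of size, a multiple of entropy, or a multiple of the mean absolute deviation of utility from its median.

Each condition extends a single indifference in one direction.

\begin{proposition}\label{p:fiber}
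Assume the Basic Conditions, and let $[x,q]\sim c$ with $x\in X_n^\circ$.
\begin{enumerate}[label=(\roman*)]
\item Under M1, if $q$ is positive, then $[x,q']$ is comparable with $c$ for all $q'\in Q_n$.
\item Under M2, $[y,q]$ is comparable with $c$ for all $y\in X_n$.
\end{enumerate}
\end{proposition}

The first part frees the odds and the second frees the prizes. When the two are used in alternation, only $n$ remains.

\begin{theorem}\label{t:count}
Assume the Basic Conditions and the Mixing Conditions. If some fully mixed act of size $n\ge3$ is indifferent to the prize $c$, then every $n$-simple act is comparable with $c$.
\end{theorem}

\subsection{Theorem \ref{t:count} discussion}

The theorem does not follow by applying Proposition \ref{p:fiber} twice. The proposition starts from an indifference and yields only comparability, so a new indifference must be found at every step. This is where the third prize is used.

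Suppose two of the prizes lie below $c$. Raise one and lower the other. Among the odds that made the old prizes indifferent to $c$, some put almost no weight on the first prize, and some put almost none on the second. The change is good in one case and bad in the other. All the odds in between give acts comparable with $c$, so one of these acts is indifferent to $c$. Moves of this kind reach every list of $n$ prizes that straddles $c$.

Neither condition suffices alone. In the examples there is one state, $Z=\R$, and $\oplus$ is the arithmetic mean. Each specifies a bid $b$ and an ask $a$, with $f\succsim g$ if and only if $b(f)\ge a(g)$. Appendix \ref{a:ex} checks the claims.

\begin{example}[Round prizes]\label{e:prizes}
Let $b(f)$ be the larger of the worst prize of $f$ and the mean of $f$ after its prizes are rounded down to integers. Define $a(f)$ symmetrically. The Basic Conditions and M1 hold. A risky lottery is well-understood exactly when its prizes are integers.
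\end{example}

\begin{example}[Round odds]\label{e:odds}
Let $b(f)$ be the largest mean of a lottery $h\le f$ whose probabilities are multiples of $1/m$. Define $a(f)$ symmetrically. The Basic Conditions and M2 hold. A lottery is well-understood exactly when its probabilities are multiples of $1/m$. For $m=2$, M1 holds as well, so Theorem \ref{t:count} is false for $n=2$.
\end{example}

\section{Main results: expected utility and Simple Bounds}\label{s:main}

An \emph{SEU pair} $(u,P)$ consists of a continuous, strictly increasing $u:Z\to\R$ with
\begin{equation}\label{eq:mid}
u(z\oplus z')=\hf u(z)+\hf u(z')\quad\text{for all }z,z',
\end{equation}
and a finitely additive probability $P$ on $\Sigma$ that is positive on nonempty events. Write $U(f)=\int E_{f(\omega)}u\,dP(\omega)$.

\begin{theorem}\label{t:seu}
Assume the Basic Conditions and the Mixing Conditions. If some fully mixed act of size $n\ge3$ is indifferent to the prize $c$, then there is an SEU pair such that, for every act $f$,
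\begin{equation}\label{eq:seu}
f\succsim c\ \Longrightarrow\ U(f)\ge u(c),\qquad c\succsim f\ \Longrightarrow\ u(c)\ge U(f),
\end{equation}
and both implications are equivalences when $f$ is $n$-simple. The prior $P$ is unique, and $u$ is unique up to positive affine transformations.
\end{theorem}

No additivity is assumed, either across prizes or across events. The initial indifference may involve a lottery with known odds, and yet it forces the DM to hold a prior over all events. She may be unable to rank an act with more than $n$ prizes against $c$, but by \eqref{eq:seu} she never ranks it contrary to SEU. Here too the third prize is essential.

\begin{example}[Probability weighting]\label{e:weight}
Let $w$ be any increasing bijection of $[0,1]$ with $w(\hf)=\hf$, and let $R$ be the rank-dependent mean with weighting $w$ \citep{yaari}. Let $b(f)$ be the largest $R(h)$ over $2$-simple $h\le f$, and $a(f)$ the smallest over $2$-simple $h\ge f$. The Basic and Mixing Conditions hold, and every two-prize lottery $f$ has certainty equivalent $R(f)$.
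\end{example}

\subsection{A single capacity}

Theorem \ref{t:seu} concerns one benchmark $c$, and its hypothesis concerns a fully mixed act. Two further conditions remove these qualifications.

\medskip\noindent\textbf{Uniformity Conditions}
\ax{WEAK C-INDEPENDENCE:} If $f\sim c$, then $f\oplus d\sim c\oplus d$ for every prize $d$.
\ax{KNOWN ODDS:} If $f$ is well-understood, then so is some lottery with the same prizes.
\medskip

The first is a special case of the axiom of the same name in VS. The second says that unknown odds are no easier than the most convenient known odds. It is vacuous with one state.

\begin{corollary}\label{c:N}
Assume the Basic, Mixing and Uniformity Conditions, and suppose some act of size at least three is well-understood. Then there is an $N\in\{3,4,\dots,\infty\}$ such that an act is well-understood if and only if it is $N$-simple. One SEU pair satisfies \eqref{eq:seu} for all $c$, with equivalences for $N$-simple acts.
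\end{corollary}

\subsection{Simple Bounds}

Given an SEU pair and $N$, let
\[
\lo(f)=\max\{U(h):h\le f,\ |h|\le N\},\qquad \hi(f)=\min\{U(h):h\ge f,\ |h|\le N\}.
\]
The extrema are attained (Lemma \ref{l:bounds}). The next definition is that of VS, except that size now counts the prizes due to risk as well as those due to uncertainty.

\begin{definition}
The relation $\succsim$ has a \textbf{Simple Bounds} representation with capacity $N$ if, for some SEU pair, $f\succsim g$ holds exactly when $f\ge g$ or $\lo(f)\ge\hi(g)$.
\end{definition}

Call $\succsim$ \emph{monotone} if $f\ge g$ implies $f\succsim g$. A transitive and monotone relation that satisfies the hypotheses of Corollary \ref{c:N} ranks $N$-simple acts by $U$. It therefore contains the Simple Bounds relation with the same parameters. The following axiom of VS says that it contains nothing more.

\ax{UNIFORM COMPARABILITY:} Unless $f\ge g$, the ranking $f\succsim g$ holds exactly when $f\ge h\succsim h'\ge g$ for some well-understood $h$ and $h'$.

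\begin{theorem}\label{t:sb}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\succsim$ is transitive and monotone, it satisfies the \textbf{Basic}, \textbf{Mixing} and \textbf{Uniformity Conditions} and \textbf{Uniform Comparability}, and some act of size at least three is well-understood.
\item $\succsim$ has a Simple Bounds representation with capacity $N\in\{3,4,\dots,\infty\}$.
\end{enumerate}
The parameters $N$ and $P$ are unique, and $u$ is unique up to positive affine transformations.
\end{theorem}

\subsection{Theorem \ref{t:sb} discussion}

In VS, lotteries are evaluated without difficulty by an affine function $v$, and only dependence on the state is complex. That case is covered when the states include a randomizing device. Let the state space be $\Omega\times[0,1]$, with the algebra generated by products of events and intervals. Suppose that comparisons depend on the second coordinate only through the distributions it induces under Lebesgue measure. Take the values of $v$ as prizes, assuming that they form an open interval, and let $\oplus$ be the arithmetic mean. An act of VS is then an element of $F$, and its size is the number of non-null cells in its partition. Corollary \ref{c:N} gives the partition-size characterization, and expected utility on simple acts, without the axioms on merging and redrawing cells and without S-Independence.

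If there is no randomizing device, that framework has only one of the two mixtures, and my results do not apply. The theorem of VS also covers $N=2$. Example \ref{e:weight} shows that some further axiom is unavoidable in that case.

\section{Extension: complete preferences}\label{s:complete}

Often only a complete ranking $\succsim'$ is observed. Understanding can then be inferred from the gap between the values of a long and a short position.

In this section prizes are measured in units of an unbounded utility, so $Z=\R$ and $\oplus$ is the arithmetic mean. Let $\succsim'$ be represented by $V:F\to\R$, with $V(c)=c$ for every prize. For a function $\varphi$ on $Z(f)$, let $\varphi(f)$ be the act that pays $\varphi(z)$ wherever $f$ pays $z$. In particular $-f$ is the short position in $f$. Call $f$ \emph{frictionless} if $V(-f)=-V(f)$.

\medskip\noindent\textbf{Caution Conditions}
\ax{REGULARITY:} $\succsim'$ is monotone and satisfies Weak C-Independence, and the sets $\{(x,q):[x,q]\succsim'c\}$ are closed.
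\ax{MIXTURE AVERSION:} If $f\succsim'g$, then $f\succsim'\hf f+\hf g$. If the two acts are also comonotonic, then $f\succsim'f\oplus g$.
\ax{NO SURE LOSS:} If $g>f$, then $f\succsim'0$ and $-g\succsim'0$ do not both hold.
\ax{KNOWN ODDS$'$:} If $f$ is frictionless, then so is some lottery with the same prizes.
\ax{NEGLECT:} If $f$ is not frictionless, then $\varphi(f)\sim'f$ for some nondecreasing $\varphi:Z(f)\to\R$ that satisfies $\varphi(z)\le z$ and is not the identity.
\medskip

Neglect expresses the cautious attitude. When the DM cannot price an act, there is some part of its payoff for which she gives no credit. The axiom does not say which part, or that removing it reduces the number of prizes.

\begin{theorem}\label{t:caution}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\succsim'$ satisfies the \textbf{Caution Conditions}, and some act of size at least three is frictionless.
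\item $\succsim'$ is \textbf{Cautious}: $V=\lo$ for some $N\in\{3,4,\dots,\infty\}$ and some SEU pair with $u(z)=z$.
\end{enumerate}
The parameters $N$ and $P$ are unique, and the frictionless acts are the $N$-simple acts.
\end{theorem}

\section{Applications}\label{s:app}

\subsection{The cost of an exact valuation}

Let $\succsim_t$ be the comparisons that the DM can make with effort $t\ge0$. The cost of valuing $f$ exactly is
\[
C(f)=\inf\{t: f\text{ is well-understood under }\succsim_t\}.
\]
Nothing is assumed about how effort produces comparisons.

\begin{corollary}\label{c:effort}
If each $\succsim_t$ satisfies the Basic, Mixing and Uniformity Conditions, then on acts of size at least three, $C(f)$ is a nondecreasing function of $|f|$ alone.
\end{corollary}

Indeed, if $|g|\ge\max\{3,|f|\}$, Corollary \ref{c:N} shows that any effort sufficient for $g$ is sufficient for $f$. This gives a reason for the form of the cost in \citet{puri}. The index $t$ can also range over people. Individuals with different tastes and beliefs then agree on which of two such acts is harder, although they differ in where understanding stops.

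\subsection{The Allais paradox}

The lotteries in the Allais paradox have at most three prizes. Consider a transitive relation that satisfies the Basic, Mixing and Uniformity Conditions. If any act of size three or more is well-understood, Corollary \ref{c:N} implies that these lotteries are ranked by expected utility. So if the relation displays the Allais pattern, \emph{no} act with three or more prizes has a certainty equivalent. The conditions thus link an anomaly on four lotteries to imprecise valuation of every larger act.

\subsection{Approximate understanding}

Exact indifference is hard to observe. If the Mixing Conditions are strengthened to convexity of the bid and concavity of the ask, an elementary argument shows that a small spread also propagates.

\begin{proposition}\label{p:approx}
Let $Z=\R$. Let $b\le a$ be real functions on $F$ that commute with increasing affine transformations of prizes. Suppose $b([x,q])$ is convex, and $a([x,q])$ concave, separately in $x$ and in $q$. Let $\sigma=a-b$, and let $e_n$ be the uniform lottery on $\{1,\dots,n\}$. Then every $n$-simple act satisfies
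\[
\sigma(f)\le n\,\sigma(e_n)\,\bigl(\max Z(f)-\min Z(f)\bigr).
\]
\end{proposition}

\section{Related Literature}\label{s:lit}

From VS I take the definition of understanding, the Simple Bounds and Cautious representations, Weak C-Independence and Uniform Comparability. VS also observes that Cautious preferences are averse to comonotonic mixtures, and this observation is the origin of M2. Related models are those of \citet{saponara}, in which acts are bounded from below on a family of partitions, and \citet{guchan}, in which partitions carry a cost.

\citet{puri} axiomatizes expected utility less a cost of support size. The closest argument for a count is that of \citet{dong}. They reach a support-size cost by combining cancellation and dominance within a probability tree with independence within a support. The two parts of Proposition \ref{p:fiber} run in the same two directions. The difference is that they assume a weak order and impose these invariances everywhere, while here comparability and linearity are derived from one indifference. The conclusions differ too: they represent a complete preference with an additive cost, and I determine where a possibly incomplete preference is exact.

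Aversion to probability mixtures is studied by \citet{sarver} and \citet{akita}. \citet{dong} and \citet{principi} use versions of it to express that mixing adds complexity. Conditions like M1 also hold when one of several linear criteria suffices to justify a ranking \citep{lt}. For complete preferences, M1 is essentially betweenness \citep{dekel} and M2 is its comonotonic counterpart. It is well known that the betweenness and rank-dependent families meet in expected utility; see \citet{ce} for a joint treatment of the two. The step from Theorem \ref{t:count} to Theorem \ref{t:seu} is in that spirit, but it has only one indifference set and three prizes to work with. Averaging prizes through certainty equivalents follows \citet{gul} and \citet{gmms}. Property \eqref{eq:mid} is usually obtained from a bisymmetry axiom \citep{aczel}, which is not assumed here.

Two other literatures draw global conclusions from little data. \citet{schmeidler} and \citet{dubra} derive completeness from continuity of both the weak and the strict relation. I assume only the former, and completeness stops at size $N$. Results on ``collapse to the mean'' show that a law-invariant convex or quasiconvex functional that is linear along one risky payoff depends only on the mean \citep{cmm,bkms,lm,liebrich}. Theorem \ref{t:seu} can be read as a graded collapse. No probability on states is given, and the collapse is guaranteed up to the size of the initial payoff. By Theorem \ref{t:sb}, it need go no further.

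\appendix
\section{Appendix: Omitted Proofs}

\subsection{Preliminaries}

Fix the prize $c$, and let
\[
A=\{f:\text{not }c\succsim f\},\qquad B=\{f:\text{not }f\succsim c\},\qquad K=\{f:f\sim c\}.
\]
Then $K$ is the complement of $A\cup B$. An act is comparable with $c$, or \emph{comparable} for short, exactly when it is not in $A\cap B$. Say that a comparable act \emph{has the sign of} a number $W$ if it lies in $A$, $K$ or $B$ according as $W>0$, $W=0$ or $W<0$.

M1 and M2 say that $A$ and $B$ are each closed under the corresponding mixture. The Basic Conditions give three facts.
\begin{enumerate}[label=(F\arabic*)]
\item $A$ and $B$ are open in the coordinates $(x,q)$. Hence limits of comparable acts are comparable.
\item $c\in K$. If $f\in K$, then $g>f$ implies $g\in A$, and $g<f$ implies $g\in B$.
\item A continuous path of comparable acts in $X_n\times Q_n$ that meets both $A$ and $B$ also meets $K$.
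\end{enumerate}
(F3) follows from (F1) and connectedness. The assumptions are unchanged if the order on $Z$ and the relation $\succsim$ are both reversed, which exchanges $A$ and $B$. I call this \emph{symmetry}.

A relatively open subset of a convex set is convex if it is closed under midpoints. To see this, parametrize a segment between two of its points by $[0,1]$. The subset contains some $[0,\varepsilon)$, hence $[t,t+\varepsilon(1-t))$ for each dyadic $t<1$, and these intervals cover $[0,1)$.

\begin{lemma}\label{l:disjoint}
Let $*$ be an average on an open interval $I$, applied to each coordinate of $I^d$. Let $Y\subseteq I^d$ be open, and let $A',B'\subseteq Y$ be open and closed under $*$. Suppose $Y\setminus(A'\cup B')$ is nonempty and lies in the closures of both $A'$ and $B'$. Then $A'\cap B'=\varnothing$.
\end{lemma}

\begin{proof}
First note the following property.
\begin{quote}
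(S) Given $x,y\in I^d$ and $\varepsilon>0$, for every $y'$ close enough to $y$ there is an $x'$ within $\varepsilon$ of $x$ in each coordinate such that $x'*y'=x*y$.
\end{quote}
Indeed, for small $\varepsilon$ we have $(x_i-\varepsilon)*y_i'<x_i*y_i<(x_i+\varepsilon)*y_i'$ at $y'=y$, and hence for nearby $y'$. The intermediate value theorem gives $x_i'$.

By (S), if $x\in A'$ and $y\in Y$ is in the closure of $A'$, then $x*y\in A'$: choose $y'\in A'$ so close to $y$ that $x'\in A'$. The same holds for $B'$.

Let $z\in Y\setminus(A'\cup B')$, and suppose $x^0\in A'\cap B'$. By the previous paragraph, all the points $x^{k+1}=x^k*z$ lie in $A'\cap B'$. Coordinate $i$ moves monotonically toward $z_i$. Its limit $t$ satisfies $t*z_i=t=t*t$, so $t=z_i$. Thus $x^k\to z$.

Apply (S) at the pair $(z,z)$. For large $k$ there is a $y\in Y$ with $x^k*y=z$. Every point of $Y$ is in the closure of $A'$ or of $B'$. Since $x^k$ lies in both sets, $z=x^k*y$ lies in one of them, a contradiction.
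\end{proof}

\begin{lemma}\label{l:sep}
Let $Y$ be a finite-dimensional convex set. Let $A',B'\subseteq Y$ be nonempty, disjoint, convex and relatively open. Suppose every other point of $Y$ lies in the closures of both. Then there is an affine $W$ on $Y$ with $A'=\{W>0\}$ and $B'=\{W<0\}$.
\end{lemma}

\begin{proof}
Separate the two sets in the affine hull of $Y$. This gives a nonconstant affine $W$ with $W\ge0$ on $A'$ and $W\le0$ on $B'$. Then $W=0$ at all other points of $Y$, so $\{W>0\}\subseteq A'$ and $\{W<0\}\subseteq B'$. Both of these sets are nonempty, because $W$ cannot vanish on a nonempty relatively open set. A point with $W=0$ is therefore a limit of points of $A'$ and of points of $B'$. As the two sets are open and disjoint, it lies in neither.
\end{proof}

I use the following consequence repeatedly.
\begin{enumerate}[label=(F\arabic*),start=4]
\item Assume M1. Let $x\in X_k^\circ$ with $x_1<c<x_k$, and suppose $[x,p]$ is comparable for all $p\in\Delta_k$. Then there is a $v\in\R^k$ such that $[x,p]$ has the sign of $v\cdot p$. In particular $v_i$ has the sign of $x_i-c$.
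\end{enumerate}
Here Lemma \ref{l:sep} is applied with $Y=\Delta_k$. If $[x,p]\in K$, the lottery is neither $x_1$ nor $x_k$. By (F2), mixing it slightly with $x_k$ gives an element of $A$, and mixing it slightly with $x_1$ gives an element of $B$.

\subsection{Proof of Proposition \ref{p:fiber}}

(ii) Apply Lemma \ref{l:disjoint} with $Y=X_n^\circ$, the average $\oplus$, and the sets of $y$ for which $[y,q]$ is in $A$ or in $B$. The point $x$ is in neither set. By (F2), any point in neither set enters the first when all its coordinates rise slightly, and the second when they fall. So $[y,q]$ is comparable for $y\in X_n^\circ$, and by (F1) for $y\in X_n$.

(i) The case $n=1$ is trivial. Otherwise take a finite partition on whose cells $q$ and $q'$ are constant. Describe weights that are constant on these cells by their tail sums $s_i=q_i+\dots+q_n$, $i\ge2$. The positive weights form the open set $Y$ defined by $1>s_2>\dots>s_n>0$ on every cell. With $x$ fixed, raising all these coordinates gives a strictly dominating act. Apply Lemma \ref{l:disjoint} as before, now with the arithmetic mean. Since $q'$ is in the closure of $Y$, (F1) completes the proof. \qed

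\subsection{Proof of Theorem \ref{t:count}}

Let $X^*=\{x\in X_n^\circ:x_1<c<x_n\}$. Call $x\in X^*$ \emph{good} if $[x,q]$ is comparable for every $q\in Q_n$. By (F1), the good points form a closed subset of $X^*$.

Suppose $x\in X_n^\circ$ and $[x,q]\in K$ for a positive $q$. Then $x\in X^*$, since otherwise $[x,q]>c$ or $[x,q]<c$. By Proposition \ref{p:fiber}(i), $x$ is good. In particular a good point exists. Conversely, if $x$ is good, (F4) shows that
\[
K_x=\{p\in\Delta_n:[x,p]\in K\}
\]
is convex and contains a positive vector.

\step{Claim 1. Let $x$ be good with $x_2\le c$. If $y\in X_n^\circ$ satisfies $y_n=x_n$ and $(y_1-x_1)(y_2-x_2)<0$, then $y$ is good.}

By (F4), $K_x$ contains a vector $p$ with support $\{1,n\}$. It also contains a vector $p'$ with support $\{2,n\}$ if $x_2<c$, or with support $\{2\}$ if $x_2=c$. One of $[y,p]$ and $[y,p']$ strictly dominates the corresponding act with prizes $x$, and the other is strictly dominated by its counterpart. By (F2), one is in $A$ and the other in $B$. By (F1), this remains true after $p$ and $p'$ are moved slightly toward a positive vector of $K_x$.

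Every $r$ on the segment between the moved vectors is positive and lies in $K_x$. By Proposition \ref{p:fiber}(ii), each $[y,r]$ is comparable. By (F3), one of them is in $K$. So $y$ is good.

\step{Claim 2. If one point of $T=\{x\in X_n^\circ:x_2<c<x_n\}$ is good, then all are.}

First let $x,y\in T$, with $x$ good and $y_n=x_n$. Choose $z\in T$ with
\[
z_1<\min\{x_1,y_1\},\qquad z_2>\max\{x_2,y_2\},\qquad z_n=x_n.
\]
Claim 1 leads from $x$ to $z$ and from $z$ to $y$, so $y$ is good. Thus whether a point of $T$ is good depends only on its last coordinate. Let $J$ be the set of last coordinates of good points of $T$. It is nonempty and closed in the interval $Z\cap(c,\infty)$. It remains to show that $J$ is open.

Take a good $x\in T$ and a positive $p\in K_x$. Obtain $x^+,x^-\in T$ by raising and lowering $x_1$ slightly. Then $[x^+,p]\in A$ and $[x^-,p]\in B$. Both statements persist if the last coordinate of $x^+$ and $x^-$ is replaced by any $t$ close enough to $x_n$. Proposition \ref{p:fiber}(ii) and (F3) then give a $y$ on the segment between these two points with $[y,p]\in K$. This $y$ is a good point of $T$ with $y_n=t$, so $t\in J$.

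\step{Claim 3. Every point of $X^*$ is good.}

Let $T'=\{x\in X_n^\circ:x_1<c<x_{n-1}\}$. By symmetry, Claim 2 holds for $T'$. A good $x$ with $x_2\le c$ yields a good point of $T'$: in Claim 1, take $y_1<x_1$ and $c<y_2<\dots<y_n=x_n$. By symmetry, a good $x$ with $x_{n-1}\ge c$ yields a good point of $T$. Since $n\ge3$, every $x$ satisfies $x_2\le c$ or $x_{n-1}\ge c$. So one of $T$ and $T'$ contains a good point, and then the other does too. Hence all of $T\cup T'$ is good. This set is dense in $X^*$, which proves the claim.

\medskip
Now let $q\in Q_n$ be positive. For $z>c$, the act $[(c,\dots,c,z),q]$ is in $A$, and its prize vector is a limit of points of $X^*$. So $[x,q]\in A$ for some $x\in X^*$. By symmetry the same holds for $B$. As $X^*$ is convex, Claim 3 and (F3) give an $x\in X^*$ with $[x,q]\in K$. By Proposition \ref{p:fiber}(ii), $[y,q]$ is comparable for every $y\in X_n$. Positive weights are dense in $Q_n$, so (F1) gives the theorem. \qed

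\subsection{Proof of Theorem \ref{t:seu}}

By Theorem \ref{t:count}, all $n$-simple acts are comparable. This has a further consequence.
\begin{enumerate}[label=(F\arabic*),start=5]
\item Let $k\le n$, $x,y\in X_k$ and $q,q'\in Q_k$. If $[x,q]$ and $[y,q]$ are in $K$, so is their prize mixture. If $[x,q]$ and $[x,q']$ are in $K$, so is their probability mixture.
\end{enumerate}
To see this, raise all prizes of both acts by $\varepsilon$. The new acts are in $A$, so their mixture is in $A$. It is $n$-simple, hence not in $B$. Let $\varepsilon\to0$. By (F1), the original mixture is not in $B$. By symmetry it is not in $A$.

\step{Part 1. Utility on each side of $c$.}
Let $\ell<c<\gamma$. By (F4) there is a unique $r(\ell,\gamma)>0$ such that a lottery on $\{\ell,\gamma\}$ has the sign of $p_\gamma-r(\ell,\gamma)p_\ell$. Put $r(c,\gamma)=0$. The vector $v$ in (F4) is determined up to scale by lotteries with at most two prizes. So for $\ell\le\ell'\le c<\gamma$ with $\ell<c$,
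\begin{equation}\label{eq:three}
[(\ell,\ell',\gamma),p]\ \text{ has the sign of }\ p_3-p_1r(\ell,\gamma)-p_2r(\ell',\gamma).
\end{equation}

Fix $\gamma$, and write $\rho=r(\cdot,\gamma)$ on $Z_-=Z\cap(-\infty,c]$. By (F2), $\rho$ is strictly decreasing, and so it is locally bounded. By (F1) its graph is closed. Hence $\rho$ is continuous.

Take $\ell<z<\ell'\le c$. Choose a positive $p\in\Delta_3$ with
\[
p_1\rho(\ell)+p_2\rho(\ell')=(p_1+p_2)\rho(z)=p_3.
\]
Then $[(\ell,\ell',\gamma),p]$ and $[(z,z,\gamma),p]$ are in $K$. By (F5) and \eqref{eq:three},
\[
p_1\rho(\ell\oplus z)+p_2\rho(\ell'\oplus z)=(p_1+p_2)\rho(z).
\]
These two displays give
\[
\frac{\rho(\ell\oplus z)-\rho(z)}{\rho(\ell)-\rho(z)}=\frac{\rho(\ell'\oplus z)-\rho(z)}{\rho(\ell')-\rho(z)}.
\]
Since $\ell$ and $\ell'$ vary independently, the common value is a number $\lambda(z)$ that depends only on $z$. Thus
\[
\rho(z'\oplus z)=\rho(z)+\lambda(z)\bigl(\rho(z')-\rho(z)\bigr)\qquad\text{for }z<c,\ z'\le c.
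\]
As $\oplus$ is symmetric, $\lambda(z)+\lambda(z')=1$ for all distinct $z,z'<c$. Applying this to three points gives $\lambda=\hf$. So $\rho$ satisfies \eqref{eq:mid} on $Z_-$.

By symmetry, for each $\ell<c$ the function $1/r(\ell,\cdot)$, extended by $0$ at $c$, is continuous and strictly increasing on $Z_+=Z\cap[c,\infty)$ and satisfies \eqref{eq:mid} there.

\step{Part 2. Joining the two sides.}
Two continuous, strictly monotone solutions $\rho_1,\rho_2$ of \eqref{eq:mid} on an interval are affinely related, because $\rho_2\circ\rho_1^{-1}$ is continuous and preserves midpoints. The functions $r(\cdot,\gamma)$ all vanish at $c$, so they are proportional. Fix $\ell_0<c<\gamma_0$ and define
\[
u(\ell)=-r(\ell,\gamma_0)\quad(\ell\le c),\qquad u(\gamma)=\frac{r(\ell_0,\gamma_0)}{r(\ell_0,\gamma)}\quad(\gamma>c).
\]
Then $r(\ell,\gamma)=-u(\ell)/u(\gamma)$. The function $u$ is continuous and strictly increasing, $u(c)=0$, and \eqref{eq:mid} holds on each of $Z_-$ and $Z_+$. By (F4), for $k\in\{2,3\}$ and $x\in X_k^\circ$ with $x_1<c<x_k$,
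\begin{equation}\label{eq:eu3}
[x,p]\ \text{ has the sign of }\ \textstyle\sum_ip_iu(x_i)\qquad\text{for }p\in\Delta_k.
\end{equation}

Now let $z<c<z'$. Choose prizes $\ell'<\ell<z$ and $\gamma>z'$, and a positive $p\in\Delta_3$ with
\[
p_1\bigl(u(\ell)-u(\ell')\bigr)=p_2\bigl(u(z')-u(z)\bigr),\qquad p_3u(\gamma)=-p_1u(\ell)-p_2u(z).
\]
By \eqref{eq:eu3}, both $[(\ell,z,\gamma),p]$ and $[(\ell',z',\gamma),p]$ are in $K$. By (F5) and \eqref{eq:eu3},
\[
p_1u(\ell\oplus\ell')+p_2u(z\oplus z')+p_3u(\gamma)=0.
\]
We already know \eqref{eq:mid} for $\ell$ and $\ell'$, so it follows for $z$ and $z'$. Thus \eqref{eq:mid} holds on $Z$.

From here on, replace each prize $z$ by $u(z)$. Then $Z$ is an open interval, $c=0$, and $\oplus$ is the arithmetic mean.

\step{Part 3. Decision weights.}
Fix $k\le n$ and $q\in Q_k$. By (F1), (F2), M2 and Theorem \ref{t:count}, Lemma \ref{l:sep} applies on $Y=X_k$. So $[x,q]$ has the sign of an affine function $W(x)$. Constant vectors show that $W(0)=0$ and that $W$ increases along $(1,\dots,1)$. After scaling,
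\[
W(x)=x_1+\sum_{i=2}^k\beta_i\,(x_i-x_{i-1})
\]
for some real $\beta_i$.

Let $\mathcal S$ be the set of finite-valued measurable $s:\Omega\to[0,1]$. For $s\in\mathcal S$, let $\pi(s)$ be the coefficient $\beta_2$ for $k=2$ and $q=(1-s,s)$. Thus, for any real $\beta$ and all small $d>0$,
\begin{equation}\label{eq:pi}
[(-\beta d,(1-\beta)d),(1-s,s)]\ \text{ has the sign of }\ \pi(s)-\beta.
\end{equation}
For general $q$, let $s_i=q_i+\dots+q_k$. If $x$ is constant except for a jump at $i$, then $[x,q]$ is a two-prize act with weights $(1-s_i,s_i)$. By \eqref{eq:pi}, $\beta_i=\pi(s_i)$. Hence
\begin{equation}\label{eq:choquet}
[x,q]\ \text{ has the sign of }\ x_1+\sum_{i=2}^k\pi(s_i)(x_i-x_{i-1}).
\end{equation}

Three properties of $\pi$ follow from \eqref{eq:pi}. First, $\pi(t)=t$ for constants $t\in[0,1]$, by \eqref{eq:eu3} and $c\in K$. Second, by (F2), $\pi(s)>\pi(s')$ if $s\ge s'$ and $s\ne s'$. In particular $0\le\pi\le1$. Third, by (F1) the graph of $\pi$ is closed under uniform convergence, so $\pi$ is continuous.

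\step{Part 4. The prior.}
Let $s,s'\in\mathcal S$ both be at least $\delta>0$. Put $t=\delta\pi(s')$ and $t'=\delta\pi(s)$. Then
\[
q=(1-s,\ s-t,\ t),\qquad q'=(1-s',\ s'-t',\ t')
\]
belong to $Q_3$. For small $d>0$, define $x\in X_3$ by
\[
x_1=-\delta d\bigl(\pi(s)+\pi(s')\bigr),\qquad x_2=x_1+\delta d,\qquad x_3=x_2+d.
\]
By \eqref{eq:choquet}, $[x,q]$ and $[x,q']$ are in $K$. By (F5) so is their probability mixture, which means that
\[
x_1+\delta d\,\pi(\hf s+\hf s')+\hf d\,(t+t')=0.
\]
This reduces to $\pi(\hf s+\hf s')=\hf\pi(s)+\hf\pi(s')$.

By continuity the identity holds on all of $\mathcal S$, and $\pi$ is affine. Since $\pi(0)=0$ and $\pi(1)=1$, the set function $P(E)=\pi(\mathbf 1_E)$ is a finitely additive probability, and $\pi(s)=\int s\,dP$. It is positive on nonempty events because $\pi$ is strictly increasing. The expression in \eqref{eq:choquet} is now $U([x,q])$. This proves the equivalences for $n$-simple acts.

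\step{Part 5. Larger acts.}
Let $f=[x,q]$ with $x\in X_k^\circ$ and $k>n$, and suppose $U(f)<0$. The set
\[
D=\{y\in X_k:x_1\le y_1,\ y_k\le x_k\}
\]
is a simplex. Its vertices are the nondecreasing vectors with entries in $\{x_1,x_k\}$. A point on an edge of $D$ therefore has at most three distinct entries.

The extreme points of the slice $\{y\in D:U([y,q])=U(f)\}$ lie on edges of $D$. They define $3$-simple acts with negative expected utility, and these acts are in $B$. The set $\{y\in X_k:[y,q]\in B\}$ is convex by (F1) and M2. So it contains the whole slice, and $f\in B$. By symmetry, $U(f)>0$ implies $f\in A$. This proves \eqref{eq:seu}.

Finally, \eqref{eq:mid} determines $u$ up to a positive affine transformation, and then \eqref{eq:pi} determines $P$. \qed

\subsection{Proof of Corollary \ref{c:N}}

Let $N$ be the supremum of the sizes of well-understood acts. Take a well-understood act of size $n\ge3$. By Known Odds, some lottery $f$ of size $n$ is indifferent to some prize $c$. Theorem \ref{t:seu} gives a $u$ that satisfies \eqref{eq:mid}. Measure prizes by $u$. Repeated use of Weak C-Independence shows that, for any act $g$,
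\begin{equation}\label{eq:shift}
g\sim c\ \Longrightarrow\ \varphi(g)\sim\varphi(c),\qquad\text{where }\varphi(z)=2^{-k}z+(1-2^{-k})d,\ d\in Z.
\end{equation}
Given any prize $c'$, for large $k$ there is a $d\in Z$ with $\varphi(c)=c'$, because $Z$ is open. The lottery $\varphi(f)$ has size $n$. So Theorem \ref{t:seu} applies at every $c'$, with this $n$, the same $u$, and some prior $P_{c'}$.

For an event $E$, take an act $g\sim c$ that pays one prize on $E$ and a smaller one elsewhere. Then $g$ has mean $c$ under $P_c$. By \eqref{eq:shift}, $\varphi(g)$ has mean $\varphi(c)$ under $P_{c'}$. Hence $P_{c'}(E)=P_c(E)$. The prior is determined by two-prize acts, so it does not depend on $n$ either.

We thus have one SEU pair for which \eqref{eq:seu} holds at every prize, with equivalences for $N$-simple acts. Each such act $h$ is indifferent to $u^{-1}(U(h))$. No larger act is well-understood, by the definition of $N$. \qed

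\subsection{Proof of Theorem \ref{t:sb}}

\begin{lemma}\label{l:bounds}
Fix an SEU pair and $N$. The maximum defining $\lo(f)$ is attained by $\varphi(f)$ for some nondecreasing $\varphi:Z(f)\to Z(f)$ with $\varphi(z)\le z$. The function $\lo([x,q])$ is upper semicontinuous. It is convex in $q$ and convex in $(u(x_1),\dots,u(x_n))$. Also $\lo(f)\le U(f)$, with equality exactly when $f$ is $N$-simple. The symmetric statements hold for $\hi$.
\end{lemma}

\begin{proof}
Let $h\le f$ be $N$-simple. Round each prize of $f$ down to the nearest prize of $h$. Comparing quantile functions in each state shows that the resulting act dominates $h$. This rounding divides $Z(f)$ into at most $N$ blocks of consecutive prizes. Rounding each prize to the least member of its block is better still, and gives an $N$-simple act below $f$. There are finitely many such roundings, so one of them is optimal.

For $f=[x,q]$ and $p_j=\int q_j\,dP$, it follows that
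\[
\lo([x,q])=\max_I\ \sum_{j\ge\min I}p_j\,u\bigl(x_{\max\{i\in I:\,i\le j\}}\bigr).
\]
The maximum is over nonempty $I\subseteq\{1,\dots,n\}$ with at most $N$ elements such that $q_j=0$ for all $j<\min I$. Each sum is continuous, affine in $q$, and affine in the utilities. The constraint on $I$ is closed in $q$, and it holds for a proper mixture of two weights only if it holds for both. This gives semicontinuity and both convexity claims. The last claim holds because $h<f$ implies $U(h)<U(f)$.
\end{proof}

(i) $\Rightarrow$ (ii). By Corollary \ref{c:N} and transitivity, the well-understood acts are the $N$-simple acts, and they are ranked by $U$. Monotonicity and Uniform Comparability then give the representation.

(ii) $\Rightarrow$ (i). Both bounds respect dominance and $\lo\le\hi$, which gives transitivity. Monotonicity is immediate. We have $f\succsim c$ if and only if $\lo(f)\ge u(c)$, and $c\succsim f$ if and only if $u(c)\ge\hi(f)$. Order follows, and Lemma \ref{l:bounds} gives Continuity, M1 and M2. If $g>f$, then $\lo(f)\le U(f)<U(g)\le\hi(g)$, which gives Coherence. By Lemma \ref{l:bounds}, $f\sim c$ exactly when $f$ is $N$-simple and $U(f)=u(c)$. The remaining conditions follow from this.

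The capacity is the supremum of the sizes of well-understood acts, so it is unique. Theorem \ref{t:seu} gives the uniqueness of $u$ and $P$. \qed

\subsection{Proof of Theorem \ref{t:caution}}

(i) $\Rightarrow$ (ii). Write $f+t$ for the act with all prizes raised by $t$, and let $g$ be $f$ with all prizes doubled. Weak C-Independence gives $V(f+t)=V(g\oplus2t)=\hf V(g)+t$ for all $t$. Hence $V(f+t)=V(f)+t$.

Let $\overline V(f)=-V(-f)$. Apply No Sure Loss to the acts $f-V(f)$ and $f-V(f)+\varepsilon$, and let $\varepsilon\to0$. This gives $V(f)\le\overline V(f)$.

Define $f\succsim g$ to mean $V(f)\ge\overline V(g)$. Then $f\succsim c$ if and only if $f\succsim'c$, and $c\succsim f$ if and only if $-f\succsim'-c$. Since $V\le\overline V$, the well-understood acts of $\succsim$ are the frictionless acts.

Negation reverses the order of the coordinates in $(x,q)$ and changes the sign of $x$. It preserves comonotonicity and commutes with both mixtures. So Regularity gives Continuity and Weak C-Independence for $\succsim$, and Mixture Aversion gives M1 and M2. No Sure Loss and translation give Coherence. Order and Known Odds are immediate.

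Corollary \ref{c:N} now applies, and by \eqref{eq:mid} we may take $u(z)=z$. The frictionless acts are the $N$-simple acts, $V=U$ on them, and $V\le U$ everywhere. Monotonicity gives $V\ge\lo$.

For the reverse inequality, write $f=[x,q]$ with $x\in X_n^\circ$ and $n=|f|$. Let
\[
Y=\{y\in X_n:y\le x,\ V([y,q])\ge V(f)\}.
\]
This set is nonempty and closed. It is bounded, because $U([y,q])\ge V(f)$ on $Y$ and $\int q_i\,dP>0$ for every $i$. Choose $y\in Y$ to minimize $\sum_iy_i$, and let $h=[y,q]$. If $h$ were not frictionless, Neglect would give a point $(\varphi(y_1),\dots,\varphi(y_n))$ of $Y$ with a smaller sum. So $h$ is $N$-simple and $h\le f$. Therefore $V(f)\le V(h)=U(h)\le\lo(f)$.

(ii) $\Rightarrow$ (i). Here $-V(-f)=\hi(f)$. By Lemma \ref{l:bounds}, the frictionless acts are the $N$-simple acts, which gives Known Odds$'$. The bound $\lo$ is monotone and commutes with increasing affine transformations of prizes. Together with Lemma \ref{l:bounds}, this gives Regularity and Mixture Aversion. No Sure Loss follows from $V\le U$. If $|f|>N$, the optimal rounding $\varphi$ in Lemma \ref{l:bounds} is not the identity, and $V(\varphi(f))=V(f)$. This is Neglect. Uniqueness follows as in Theorem \ref{t:sb}. \qed

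\subsection{Proof of Proposition \ref{p:approx}}

The spread $\sigma$ is nonnegative, translation invariant and positively homogeneous, so it vanishes on sure prizes. We may therefore assume that $n\ge2$ and that $f=[x,q]$ with $x\in X_n$, $x_1=\min Z(f)=0$ and $x_n=\max Z(f)=1$.

Let $e=(1,\dots,n)$ and let $p$ be uniform. Then $e-x\in X_n$. Being concave and homogeneous in prizes, $\sigma$ is superadditive in them, so $\sigma([e,p])\ge\sigma([x,p])$. Next, $p=\frac1nq+\frac{n-1}nq'$, where $q_i'=(1-q_i)/(n-1)$ defines an element of $Q_n$. Concavity in the weights gives $\sigma([x,p])\ge\sigma(f)/n$. \qed

\subsection{The examples}\label{a:ex}

In each example $b(c)=a(c)=c$. Also $b\le R\le a$, where $R$ is the mean in Examples \ref{e:prizes} and \ref{e:odds} and the rank-dependent mean in Example \ref{e:weight}. Since $R$ is strictly increasing with respect to dominance, Order and Coherence hold. With $s_i=p_i+\dots+p_n$, the three bids for $[x,p]$ are
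\begin{gather*}
\max\Bigl\{\max_{i:\,s_i=1}x_i,\ \sum_ip_i\lfloor x_i\rfloor\Bigr\},\qquad
\frac1m\sum_{k=1}^m\ \max_{i:\,s_i\ge k/m}x_i,\\
\max_{i\le j,\ s_i=1}\bigl\{(1-w(s_j))x_i+w(s_j)x_j\bigr\}.
\end{gather*}
All three are upper semicontinuous. The first is convex in $p$, and the other two are convex in $x$.

It remains to check M1 in Example \ref{e:weight} and in Example \ref{e:odds} with $m=2$. Suppose $\hf f+\hf g\ge h$, where $h$ pays $z'$ with probability $t$ and $z\le z'$ otherwise. Then $f$ and $g$ both pay at least $z$, and one of them pays at least $z'$ with probability at least $t$. So $f\ge h$ or $g\ge h$, which gives the half of M1 that concerns bids. The arguments for the asks are symmetric.

In Examples \ref{e:prizes} and \ref{e:odds}, $b(f)$ is the mean of a lottery below $f$, and $a(f)$ is the mean of a lottery above it. They are equal exactly when both lotteries can be taken to be $f$. This gives the stated sets of well-understood lotteries.

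\end{document}
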